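# Minimum energy to send $k$ bits over noncoherent fading channels with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotics of the minimum expected energy needed to send $k$ bits over a multiple-antenna Rayleigh block-fading channel with noiseless feedback, when neither terminal knows the fading. Without feedback, the received energy in excess of Shannon's limit is known to grow as $k^{2/3}\ln^{1/3}k$. If the output is fed back once per fading block, we show that the excess at zero error probability is asymptotic to $\frac13\ln^3k$, and we identify the next term. If the only feedback is a stop signal, the excess is of order $k^{2/5}\ln^{3/5}k$. Thus, in contrast to the unfaded channel, stop feedback incurs a polynomial penalty. If feedback is available within a fading block, the minimum energy per bit at zero error probability decays as $1/\log_2k$, whatever the number of antennas.

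## I. Introduction

Shannon [1] showed that reliable communication over the additive white Gaussian noise (AWGN) channel requires energy $N_0\ln2$ per bit. We set $N_0=1$ and write $n=k\ln2$ for the size in nats of a $k$-bit message. Polyanskiy et al. [2] determined how fast Shannon's limit is approached. Without feedback, an error probability $0<\epsilon<\frac12$ requires energy $n+\Theta(\sqrt n)$. With noiseless feedback, the minimum expected energy is

$$(1-\epsilon)\,n+O(1),\tag{1}$$

even at $\epsilon=0$. For $\epsilon>0$, a single stop signal from the receiver suffices to come within $O(\ln n)$ of (1).

The same limit on the received energy per bit holds under fading that is unknown to both terminals [3], [4], but convergence is much slower. For Rayleigh block fading with $d$ receive antennas, no feedback and $0<\epsilon<\frac12$, Yang et al. [5] proved that the minimum codeword energy satisfies

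$$d\,E^\star(k,\epsilon)=n+\Theta\big(n^{2/3}\ln^{1/3}n\big),\tag{2}$$

and they found the constant in the second term. That term results from a conflict. A pulse of energy $a$ carries at most $a-\ln(1+a)$ nats per receive antenna, which favors a few strong pulses. But the received energy of a strong pulse fluctuates on the scale of its mean, which favors many weak ones.

To our knowledge, the counterpart of (1) for the noncoherent channel has remained open. The schemes behind (1) use vanishingly weak pulses, which are useless here, and Fano's inequality gives no second term that grows with $n$. This paper treats that case. Related work includes capacity per unit cost [6], variable-length feedback codes for discrete channels [7], and the low-power rates attained by probing for strong fades [8], [9].

We consider three kinds of feedback and, as in [2], constrain the expected energy. Section III proves the following for any numbers of antennas.

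- With *block feedback*, where the encoder sees the outputs of all completed fading blocks, for $0\le\epsilon<1$,
$$d\,E_{\rm b}^\star(k,\epsilon)=(1-\epsilon)\Big(n+\tfrac13\ln^3n+\tfrac{d-3}{2}\ln^2n\,\ln\ln n\Big)+O(\ln^2n).\tag{3}$$
For memoryless fading, this is the limit with unrestricted output feedback.

- With *stop feedback*, for $0<\epsilon<1$,
$$d\,E_{\rm s}^\star(k,\epsilon)=(1-\epsilon)\,n+\Theta\big(n^{2/5}\ln^{3/5}n\big).\tag{4}$$

- With *instantaneous feedback* and at least two symbols per fading block, for $0\le\epsilon<1$,
$$E_{\rm f}^\star(k,\epsilon)=\frac{(1-\epsilon)\,n}{\ln n}\Big(1+O\Big(\frac{\ln\ln n}{\ln n}\Big)\Big).\tag{5}$$

The factor $1-\epsilon$ comes from averaging the energy, as in [2], [7]. In (4) we determine the order of the second term but not its constant.

Section II reduces coding to the problem of driving one log-likelihood ratio across a threshold with the least expected energy. This resembles multistage boundary crossing [10], where overshoot is traded against a cost per stage. There, a stage of size $a$ fluctuates by $\sqrt a$. Here it fluctuates by $a$, which leads to different strategies and to the growth rates in (3) and (4).

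## II. Feedback codes and sequential tests

The channel has $m$ transmit antennas, $d$ receive antennas and fading blocks of $\ell$ symbols:

$$Y_t=H_{\lceil t/\ell\rceil}X_t+Z_t,\qquad X_t\in\mathbb C^m,\quad Y_t\in\mathbb C^d.\tag{6}$$

All entries of the matrices $H_j$ and of the vectors $Z_t$ are independent $\mathcal{CN}(0,1)$. Neither terminal is told $H_j$. We write $\mathbb Q$ for the law of the output sequence under the all-zero input, and $x^\pm=\max\{\pm x,0\}$.

**Definition 1.** Let $W$ be equiprobable on $M=2^k$ messages. A $(k,E,\epsilon)$ *feedback code* consists of encoders $X_t=\mathsf f_t(W,Y^{t-1})$ and a decoder $\widehat W=\mathsf g(Y^\infty)$ such that

$$\mathbb E\sum_{t\ge1}\|X_t\|^2\le E,\qquad \mathbb P[\widehat W\ne W]\le\epsilon .$$

We distinguish two special cases.

1. In a *block-feedback code*, $X_t$ depends only on $W$ and on the outputs of completed blocks.
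2. In a *stop-feedback code*, $X_t=\mathsf f_t(W)1\{t\le\ell\tau\}$. Here $\tau$ is an almost surely finite stopping time of the sequence of output blocks, and $\widehat W$ is a function of the first $\tau$ blocks.

The infima of $E$ over the three classes are denoted by $E^\star_{\rm f}\le E^\star_{\rm b}\le E^\star_{\rm s}$. The first two coincide if $\ell=1$.

Our codes are built from tests of power one [11] that detect the presence of a signal.

**Definition 2.** An $(E,\alpha)$ *test* consists of a rule that selects each input from the earlier outputs, and a stopping time $T\ge1$ counted in blocks, with the following properties.

1. When the rule drives the channel, $T<\infty$ almost surely, and the expected energy in the first $T$ blocks is at most $E$.
2. $\mathbb Q[T<\infty]\le\alpha$.

Running one binary test per message on orthogonal signals goes back to [6], and its sequential form appears in [2]. To reach zero error, we also let the encoder stay silent while the tentative decision is correct, an idea found in [12].

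**Theorem 1.** *Suppose that an $(E_0,\alpha)$ test exists, with $\delta=M\alpha\in(0,1)$.*

*(a) For every $0\le\epsilon<1$ there is a $(k,E,\epsilon)$ feedback code with*
$$E\le\frac{1-\epsilon+1/M}{(1-\delta)^2}\,E_0.\tag{7}$$
*It is a block-feedback code if the inputs of the test depend only on completed blocks.*

*(b) If the inputs of the test do not depend on the outputs, then for $2\delta\le\epsilon<1$ there is a $(k,E,\epsilon)$ stop-feedback code with $E\le(1-\epsilon+2\delta+1/M)E_0$.*

*Proof. Code construction:* Assign the blocks to the $M$ messages cyclically. Time is divided into epochs, and each epoch after the first has an *incumbent* message. During an epoch, both terminals run a fresh copy of the test on the blocks of each message other than the incumbent. The epoch ends when one of these copies stops, and the corresponding message becomes the next incumbent.

If $W$ is not the incumbent, the encoder sends the inputs prescribed by the copy of $W$ in the blocks of $W$. At all other times it is silent. The decoder outputs the last incumbent, if there is one.

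*Analysis:* Condition on $W=w$ and on the history up to the start of an epoch. The blocks of the other messages contain only noise. By the union bound, the probability that one of those messages ends the epoch is at most $\delta$.

Call an epoch *active* if $w$ is not its incumbent. An active epoch ends almost surely, and its expected energy is at most $E_0$. With conditional probability at least $(1-\delta)^2$, it is ended by $w$ and the next epoch never ends. Hence $w$ is almost surely the last incumbent, and the expected number of active epochs is at most $(1-\delta)^{-2}$. This gives zero error with energy at most $E_0/(1-\delta)^2$ for every message. Sending nothing for $\lfloor\epsilon M\rfloor$ of the messages gives (7).

For (b), stop at the end of the first epoch and output the message that ended it. Impose also a deadline so late that the copy of $w$ misses it with probability at most $\delta$. The error probability is then at most $2\delta$. Finally, send nothing for $\lfloor(\epsilon-2\delta)M\rfloor$ of the messages. ∎

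Suppose that a block contains a single nonzero symbol, of energy $a$. Its output $Y$ is $\mathcal{CN}(0,(1+a)I_d)$, and its log-likelihood ratio against noise is

$$\frac{a}{1+a}\|Y\|^2-d\ln(1+a).\tag{8}$$

The variable $\|Y\|^2/(1+a)$ is $\mathrm{Gamma}(d)$, that is, a sum of $d$ independent unit exponentials.

**Definition 3.** A *pulse process* on a filtration $(\mathcal F_i)$ is an adapted process

$$L_0=0,\qquad L_i=L_{i-1}+a_iG_i-d\ln(1+a_i),\tag{9}$$

where the pulse $a_i\ge0$ is $\mathcal F_{i-1}$-measurable, and $G_i\sim\mathrm{Gamma}(d)$ is $\mathcal F_i$-measurable and independent of $\mathcal F_{i-1}$. Its energy is $\mathbb E\sum_ia_i$. Its passage time is $T_\gamma=\inf\{i:L_i\ge\gamma\}$.

For every finite stopping time $\sigma$ with $\mathbb E\sum_{i\le\sigma}a_i<\infty$, Tonelli's theorem gives

$$d\,\mathbb E\sum_{i\le\sigma}a_i=\mathbb E\sum_{i\le\sigma}a_iG_i=\mathbb E L_\sigma+d\,\mathbb E\sum_{i\le\sigma}\ln(1+a_i).\tag{10}$$

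A rule that selects $a_i$ from $L_0,\dots,L_{i-1}$ can be run on the channel by sending one pulse per block and summing (8). Under $\mathbb Q$, the process $e^{L_i}$ is then a nonnegative martingale of mean one, so

$$\mathbb Q[T_\gamma<\infty]\le e^{-\gamma}.\tag{11}$$

Conversely, every block-feedback code gives rise to pulse processes. The proof uses the comparison with pure noise from [2], [5] and the reduction of a block to scalar inputs from [5].

**Theorem 2.** *For every $(k,E,\epsilon)$ block-feedback code there are $M$ pulse processes, with laws $\mathbb P_w$ and energies $E_w$, such that $\frac1M\sum_wE_w\le E$ and, for all $\gamma>0$,*

$$\frac1M\sum_w\mathbb P_w[T_\gamma<\infty]\ge1-\epsilon-e^{\gamma-n}.\tag{12}$$

*For a stop-feedback code, each process is obtained by stopping a process with deterministic pulses at a finite stopping time.*

*Proof.* Let $\mathbb P_w$ be the output law given $W=w$. Given the completed blocks, the $m\times\ell$ input matrix $\mathsf X$ of the next block is fixed. Write $\mathsf X^*\mathsf X=\mathsf V\,\mathrm{diag}(a_1,\dots,a_\ell)\mathsf V^*$ with $\mathsf V$ unitary, and multiply the $d\times\ell$ output matrix on the right by $\mathsf V$.

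The resulting columns are independent. They are $\mathcal{CN}(0,(1+a_i)I_d)$ under $\mathbb P_w$ and $\mathcal{CN}(0,I_d)$ under $\mathbb Q$. Moreover, $\sum_ia_i$ is the energy of the block. Revealing the columns one at a time and summing (8) thus defines a pulse process in which $L_{\ell j}$ is the log-likelihood ratio of the first $j$ blocks. For a stop-feedback code, the pulses are fixed by the codeword up to index $\ell\tau$ and vanish afterwards.

If an event $\mathcal D$ is determined by the first $j$ blocks, then

$$\mathbb P_w[\mathcal D,\,T_\gamma=\infty]\le\mathbb P_w[\mathcal D,\,L_{\ell j}<\gamma]\le e^\gamma\,\mathbb Q[\mathcal D].$$

By the monotone class theorem, the inequality between the outer terms holds for all measurable $\mathcal D$. Apply it to the disjoint events $\{\widehat W=w\}$ and average over $w$. ∎

## III. Asymptotic expansions of the minimum energy

### A. Preliminaries

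Throughout, $m$, $d$, $\ell$ and $\epsilon$ are fixed and $n\to\infty$. For $G\sim\mathrm{Gamma}(d)$ and $x\ge0$,

$$\mathbb P[G>x]=e^{-x}\sum_{j=0}^{d-1}\frac{x^j}{j!},\qquad
\omega(x)\triangleq\mathbb E(G-x)^+=e^{-x}\sum_{j=0}^{d-1}(d-j)\frac{x^j}{j!}.\tag{13}$$

Define

$$\begin{aligned}
\psi(r)&=\tfrac13\ln^3r+\tfrac{d-3}{2}\ln^2r\,\ln\ln r,\\
\phi_K(u)&=u^2+(d-3)u\ln u+Ku,\\
\lambda(u)&=u+(d-2)\ln u .
\end{aligned}$$

For fixed $K$ and $u_0>0$, direct calculation gives

$$\int_{u_0}^{\ln r}\phi_K(u)\,du=\psi(r)+O(\ln^2r),\tag{14}$$

$$\lambda(u)\big(u-\ln\lambda(u)\big)=\phi_0(u)+O(\ln^2u).\tag{15}$$

If a pulse process is at distance $r>0$ below its threshold, a pulse $a$ changes that distance to

$$R=r-aG+d\ln(1+a).$$

Since $R^+=R+R^-$,

$$da+\mathbb E R^+-r=d\ln(1+a)+\mathbb E R^-.\tag{16}$$

The two terms on the right are the noncoherent loss and the expected overshoot.

### B. Block feedback

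**Theorem 3.** *For all $m,d,\ell\ge1$ and $0\le\epsilon<1$,*

$$d\,E^\star_{\rm b}(k,\epsilon)=(1-\epsilon)\big(n+\psi(n)\big)+O(\ln^2n).$$

*Proof. Achievability:* Let $\gamma=n+\ln n$, and let $r_0$ be a large constant. While the distance $r=\gamma-L_{i-1}$ exceeds $r_0$, send the pulse

$$a_i=\frac{r}{\lambda(\ln r)}.\tag{17}$$

From the first time that the distance is at most $r_0$, send unit pulses. Stop at $T_\gamma$. In the second phase, a random walk with drift $d(1-\ln2)>0$ must climb at most $r_0$. That phase therefore ends almost surely and has expected energy $O(1)$.

To analyze the first phase, define

$$F(r)=r+\int_0^r\frac{\phi_4(\ln\max\{x,r_0\})}{\max\{x,r_0\}}\,dx,\qquad r\ge0.$$

For large $r_0$, this function is nonnegative and concave. Fix $r>r_0$ and write $u=\ln r$, $\lambda=\lambda(u)$ and $a=r/\lambda$. Since $re^{-\lambda}=u^{2-d}$, (13) gives, for large $r_0$,

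$$\mathbb E R^-\le a\,\omega(\lambda)\le e\,d\,r\lambda^{d-2}e^{-\lambda}=e\,d\,(\lambda/u)^{d-2}\le3d .$$

We have $F'(r)=1+\phi_4(u)/r$ and $\ln(1+a)=u-\ln\lambda+o(1)$ as $r\to\infty$. By concavity, (16) and (15),

$$\begin{aligned}
da+\mathbb E F(R^+)-F(r)&\le da+F'(r)\big(d\ln(1+a)+3d-da\big)\\
&=d\Big(u-\ln\lambda+3-\frac{\phi_4(u)}{\lambda}+o(1)\Big)\\
&=d\,(-1+o(1)).
\end{aligned}$$

Choose $r_0$ so that the last expression is negative for all $r>r_0$. Then $F((\gamma-L_i)^+)+d\sum_{j\le i}a_j$ is a nonnegative supermartingale during the first phase. The expected energy of that phase is thus at most $F(\gamma)/d$. Its pulses are bounded away from zero, so it ends almost surely.

By (11) and (14), we have an $(E_0,e^{-\gamma})$ test with $dE_0\le n+\psi(n)+O(\ln^2n)$. Apply Theorem 1(a) with $\delta=1/n$.

*Converse:* Let $\phi=\phi_{-K}$, where $K$ depends only on $d$ and is chosen below. Take $u_0$ so large that, on $[u_0,\infty)$, the function $\phi$ is positive, increasing and at most $\min\{2u^2,e^u\}$. For real $r$, put

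$$v(r)=\begin{cases}\int_{u_0}^{\ln r}\phi(u)\,du,& r>e^{u_0},\\ 0,& r\le e^{u_0},\end{cases}\qquad F(r)=r^++v(r).$$

This $F$ is nondecreasing and 2-Lipschitz. We claim that, for large $u_0$,

$$F(r)\le da+\mathbb E F(R)\qquad\text{for all } r>0,\ a\ge0.\tag{18}$$

By (16), the claim is equivalent to

$$\mathbb E[v(r)-v(R)]\le d\ln(1+a)+\mathbb E R^-.\tag{19}$$

This is clear if $a=0$ or $r\le e^{u_0}$. Otherwise, put $u=\ln r$ and $x=r/a$. Since $\ln(1+a)\le a$, we have $R^-\ge a(G-x-d)^+$. Hence (13) gives

$$\mathbb E R^-\ge c\,re^{-x}\max\{x^{-1},x^{d-2}\},\qquad c=\frac{e^{-d}}{(d-1)!}.\tag{20}$$

If $x\le u/2$, then $\mathbb E R^-\ge2c\,e^{u/2}/u\ge u^3\ge v(r)$ for large $u_0$, and (19) holds.

Now let $x>u/2$, and note that $R\ge r(1-G/x)$. On $\{G\le x/2\}$,

$$v(r)-v(R)\le\phi(u)\ln\frac1{1-G/x}\le\phi(u)\Big(\frac Gx+\frac{G^2}{x^2}\Big).$$

On $\{G>x/2\}$,

$$v(r)-v(R)\le u\phi(u)\le\frac{16\,\phi(u)G^3}{x^2}.$$

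Since $\phi(u)/x\le4u$, these bounds give

$$\mathbb E[v(r)-v(R)]\le\frac dx\big(\phi(u)+c_1u\big),\qquad c_1=\frac4d\,\mathbb E[G^2+16G^3].$$

In view of (20), it suffices to prove

$$\phi(u)+c_1u\le x\ln\Big(1+\frac rx\Big)+\frac cd\,r\,x^{d-1}e^{-x}.\tag{21}$$

Write $x=\lambda-y$ with $\lambda=\lambda(u)$, and let $c_2=2^{1-d}c/d<1$.

- If $y\le0$, the first term on the right of (21) is at least $\lambda(u-\ln\lambda)$, because it increases with $x$.
- If $y>0$, the first term is at least $\lambda(u-\ln\lambda)-uy$, and the second is at least $c_2ue^y$. Moreover, $c_2e^y-y\ge\ln c_2$.

In both cases, (15) shows that the right side of (21) is at least $\phi_0(u)+u\ln c_2-O(\ln^2u)$. Thus (21) holds with $K=c_1-\ln c_2+1$ and $u_0$ large. This proves (18).

Consider any pulse process of finite energy, and let $\sigma=\min\{T_\gamma,j\}$. By (18), the process $F(\gamma-L_i)+d\sum_{t\le i}a_t$, stopped at $T_\gamma$, is a submartingale. Therefore

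$$d\,\mathbb E\sum_ia_i\ge\mathbb E\big[F(\gamma)-F(\gamma-L_\sigma)\big]\ge F(\gamma)\,\mathbb P[T_\gamma\le j]-2\,\mathbb E L_\sigma^-.$$

Since $\mathbb Ee^{-aG}=(1+a)^{-d}$, the process $e^{-L_i}$ is a martingale, and $\mathbb E L_\sigma^-\le\mathbb Ee^{-L_\sigma}=1$. Let $j\to\infty$ and apply Theorem 2 with $\gamma=n-\ln n$. Every block-feedback code satisfies

$$dE\ge\Big(1-\epsilon-\frac1n\Big)F(n-\ln n)-2,$$

and (14) completes the proof. ∎

### C. Stop feedback

**Theorem 4.** *For all $m,d,\ell\ge1$ and $0<\epsilon<1$,*

$$d\,E^\star_{\rm s}(k,\epsilon)=(1-\epsilon)\,n+\Theta\big(n^{2/5}\ln^{3/5}n\big).$$

*Proof. Achievability:* Let $\gamma=n+\ln n$, and set

$$N=\Big(\frac{\gamma}{\ln\gamma}\Big)^{2/5},\qquad A=\frac\gamma N,\qquad s=\frac{\gamma}{\sqrt N},\qquad b=\frac sN .$$

Then $s^2=A\gamma$ and $b=N\ln\gamma=\gamma^{2/5}\ln^{3/5}\gamma$. Starting from $x_0=\gamma$, define deterministic pulses by

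$$a_i=\min\Big\{A,\ b\Big(1+\frac{(x_{i-1}^+)^2}{s^2}\Big)\Big\},\qquad x_i=x_{i-1}-d\big(a_i-\ln(1+a_i)\big).\tag{22}$$

Thus $x_i=\gamma-\mathbb E L_i$. For large $n$ we have $b\le a_i\le A$ and $a_i/2\le x_{i-1}-x_i\le s$. Write $T=T_\gamma$ and $S_i=L_i-\mathbb E L_i$.

By (13), $\omega(x)\le d\,\mathbb P[G>x]$. Conditioning on $\mathcal F_{i-1}$ therefore gives

$$\mathbb E\big[(L_i-\gamma)1\{T=i\}\big]\le d\,a_i\,\mathbb P[T=i].\tag{23}$$

Consequently, for every $j$,

$$\tfrac12\,\mathbb E\sum_{i\le\min\{T,j\}}a_i\le\mathbb E L_{\min\{T,j\}}\le\gamma+dA\le2\gamma .$$

It follows that $\mathbb ET<\infty$ and

$$\mathbb E S_T^2=d\,\mathbb E\sum_{i\le T}a_i^2\le4dA\gamma=4ds^2.$$

Since $x_T=S_T-(L_T-\gamma)$, we have $x_{T-1}^+\le|S_T|+s$. So (22) gives $\mathbb E a_T=O(b)$. Then (23) gives

$$\mathbb E[L_T-\gamma]=O(b),\qquad\mathbb E x_T^-=O(s).\tag{24}$$

It remains to count the pulses. For $0\le j\le\sqrt N$, the number of indices $i$ with $js<x_{i-1}\le(j+1)s$ is at most

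$$1+\frac{2s}{A}+\frac{2s}{b(1+j^2)}=1+2\sqrt N+\frac{2N}{1+j^2}.$$

These bounds sum to $O(N)$. The number of $i\le T$ with $x_{i-1}\le0$ is at most $2x_T^-/b$, whose mean is $O(N)$. Hence $\mathbb ET=O(N)$. By (10) and (24), the expected energy $E_0$ of the test satisfies

$$dE_0\le\gamma+O(b)+O(N\ln\gamma)=n+O(b).$$

Apply (11) and Theorem 1(b) with $\delta=1/n$.

*Converse:* Let $\gamma=n-\ln n$. For a process with arbitrary deterministic pulses, write $T=T_\gamma$ and

$$U_i=\sum_{j\le i}a_jG_j,\qquad C_i=d\sum_{j\le i}\ln(1+a_j),$$

so that $U_i=L_i+C_i$. We claim that, for every $B\ge e$,

$$\mathbb P[T<\infty,\ U_T\le\gamma+B]\le q\triangleq\frac{6B^{5/2}}{\gamma\ln^{3/2}B}.\tag{25}$$

On this event, $C_T\le B$ and $U_T\in[\gamma,\gamma+B]$. Since $C_i$ is deterministic, we may discard all pulses with $C_i>B$. It then suffices to bound the probability that $U$ ever visits $[\gamma,\gamma+B]$.

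Put $J=B/\ln B$. Call a pulse *large* if it exceeds $B$, and *small* otherwise. There are at most $J/d$ large pulses. By concavity, every small pulse satisfies $a_i\le J\ln(1+a_i)$.

Let $V_j$ be the sum of $a_iG_i$ over the first $j$ large pulses. Let $\Delta_j$ be the corresponding sum over the small pulses preceded by exactly $j$ large ones. Then $\Delta=\sum_j\Delta_j$ satisfies $\mathbb E\Delta\le JB$.

If $U$ visits $[\gamma,\gamma+B]$ when exactly $j$ large pulses have been sent, then

$$\gamma-\sum_{t\le j}\Delta_t\ \le\ V_j\ \le\ \gamma+B-\sum_{t<j}\Delta_t .$$

This interval is independent of $V_j$ and has length $B+\Delta_j$. When $\Delta\le\gamma/2$ it lies in $[\gamma/2,\infty)$, which excludes $j=0$.

For $j\ge1$, let $\Gamma\sim\mathrm{Gamma}(jd)$ be the sum of the $G_i$ that enter $V_j$. The ratios $G_i/\Gamma$ are jointly independent of $\Gamma$, so $V_j$ is the product of $\Gamma$ and an independent positive variable. By Stirling's bound, the density of $V_j$ at $x>0$ is therefore at most

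$$\frac1x\max_{y>0}\frac{y^{jd}e^{-y}}{(jd-1)!}\le\frac{\sqrt{jd}}{x}\le\frac{\sqrt J}{x}.$$

Markov's inequality and the union bound now bound the probability of a visit by

$$\frac{2JB}{\gamma}+\frac{2\sqrt J}{\gamma}\big(JB+\mathbb E\Delta\big)\le\frac{6J^{3/2}B}{\gamma},$$

which proves (25).

Now take a stop-feedback code. In the process that Theorem 2 assigns to message $w$, let $\nu$ be the stopping time. Define $T$ and $U$ from the unstopped process, and put $p_w=\mathbb P_w[T\le\nu]$. Since $U$ is nonnegative and nondecreasing, (10) and (25) give

$$dE_w=\mathbb E U_\nu\ge\mathbb E\big[U_T1\{T\le\nu\}\big]\ge\gamma p_w+B(p_w-q).$$

Averaging over $w$ and using (12),

$$dE\ge(\gamma+B)\Big(1-\epsilon-\frac1n\Big)-Bq .$$

Take $B=\eta\,n^{2/5}\ln^{3/5}n$, where $24\eta^{5/2}=(1-\epsilon)/2$. Then $q\le(1-\epsilon)/2$ for large $n$, and

$$dE\ge(1-\epsilon)n+\tfrac12(1-\epsilon)B-O(\ln n).\qquad∎$$

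### D. Instantaneous feedback

**Theorem 5.** *For all $m,d\ge1$, $\ell\ge2$ and $0\le\epsilon<1$,*

$$E^\star_{\rm f}(k,\epsilon)=\frac{(1-\epsilon)\,n}{\ln n}\Big(1+O\Big(\frac{\ln\ln n}{\ln n}\Big)\Big).$$

*Proof. Achievability:* We use one antenna at each end and probe for strong fades, as in [8], [9]. Set

$$\gamma=n+\ln n,\qquad p=\ln n,\qquad\theta=\ln n-4\ln\ln n,\qquad\beta=\frac n{\ln n}.$$

The first symbol of each block is $\sqrt p$. Given its output, the fading coefficient $H$ has conditional mean $\widehat H\sim\mathcal{CN}(0,\frac p{1+p})$. The error $H-\widehat H\sim\mathcal{CN}(0,\frac1{1+p})$ is independent of that output. Call the block *good* if $|\widehat H|^2\ge\theta$. This has probability $e^{-\theta(1+1/p)}\ge e^{-\theta-1}$.

In a good block, send $X=\sqrt\beta/\widehat H$ as the second symbol. On receiving

$$Y=\sqrt\beta+(H-\widehat H)X+Z,$$

add $\xi=2\sqrt\beta\,\mathrm{Re}\,Y-\beta$ to a score that starts at zero. All other inputs are zero. Stop when the score exceeds $\gamma$. Under $\mathbb Q$, the exponential of the score is a martingale of mean one, so the test stops with probability at most $e^{-\gamma}$.

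When the signal is present, the increments in successive good blocks are i.i.d. They have mean $\beta$ and variance at most $2\beta(1+\frac{\beta}{\theta p})$, which is at most $\beta^2$ for large $n$. Lorden's inequality [13] bounds the expected overshoot of a random walk with positive drift by $\mathbb E[(\xi^+)^2]/\mathbb E\xi$, here at most $2\beta$. By Wald's identity, the expected number of good blocks is at most $\gamma/\beta+2$.

Each good block, together with the probes spent to find it, has expected energy at most $\beta/\theta+pe^{\theta+1}$. Wald's identity then gives

$$E_0\le\Big(\frac\gamma\beta+2\Big)\Big(\frac\beta\theta+\frac{e\,n}{\ln^3n}\Big)=\frac n\theta\Big(1+O\Big(\frac1{\ln n}\Big)\Big).$$

Apply Theorem 1(a) with $\delta=1/n$.

*Converse:* Take a $(k,E,\epsilon)$ feedback code. We may assume $E\le n/\ln n$. Modify the encoder to fall silent forever as soon as its next symbol would bring the total energy above $n$. This does not increase the energy. By Markov's inequality, it increases the error probability by at most $1/\ln n$.

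Let $\|\cdot\|$ be the Frobenius norm, and now set $\theta=\ln n+(md+4)\ln\ln n$. Since $\|H\|^2\sim\mathrm{Gamma}(md)$,

$$\mu\triangleq\mathbb E\big[\|H\|^21\{\|H\|^2>\theta\}\big]=O(\theta^{md}e^{-\theta})=O\Big(\frac1{n\ln^4n}\Big).$$

Let $P$ be the law of $(W,Y^\infty)$ for the modified code. Let $\widetilde P$ be the law for the same code when every fading matrix is conditioned on $\|H\|^2\le\theta$. Denote the expected energy and the error probability under $\widetilde P$ by $\widetilde E$ and $\widetilde\epsilon$.

Fix the message and the completed blocks. If the next fading matrix equals $h$, let $P_h$ be the output law of the next block and $\mathcal E(h)$ its expected energy. The chain rule for relative entropy gives

$$D(P_h\|P_{h'})=\mathbb E_h\sum_t\|(h-h')X_t\|^2\le\|h-h'\|^2\,\mathcal E(h),\tag{26}$$

where the sum runs over that block.

Couple the two fading laws by taking $\widetilde H=H$ if $\|H\|^2\le\theta$, and otherwise drawing $\widetilde H$ independently from the conditioned law. In the second case $\|\widetilde H-H\|\le2\|H\|$. By (26) and joint convexity, the conditional relative entropy of the block under $\widetilde P$ with respect to $P$ is at most $4\mu\,\mathbb E\,\mathcal E(\widetilde H)$. Summing over blocks,

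$$D(\widetilde P\|P)\le4\mu\widetilde E\le4\mu n=O(\ln^{-4}n).$$

By Pinsker's inequality, the total variation distance is $O(\ln^{-2}n)$. The total energy is a function of $(W,Y^\infty)$ with values in $[0,n]$, so

$$\widetilde E\le E+O\Big(\frac n{\ln^2n}\Big),\qquad\widetilde\epsilon\le\epsilon+O\Big(\frac1{\ln n}\Big).$$

Finally, Fano's inequality under $\widetilde P$, convexity, and (26) with $h'=0$ give

$$(1-\widetilde\epsilon)n-\ln2\le I(W;Y^\infty)\le D(\widetilde P\|P_W\times\mathbb Q)\le\theta\widetilde E .$$

Hence $E\ge(1-\epsilon)n/\theta-O(n/\ln^2n)$. ∎

### E. Discussion

1. The constant $\frac13$ can be read from (17). At distance $e^u$ from the threshold, the exponential tail of the fading limits the pulse to about $e^u/u$. Reducing $u$ by one then takes about $u/d$ pulses, and each loses about $du$ nats. Integrating $u^2$ up to $\ln n$ gives $\frac13\ln^3n$.

2. Neither $m$ nor $\ell$ appears in (3). Apart from the array gain, $d$ enters only in the third term. In (5) even the array gain is absent from the leading term, because the strongest of many probed blocks has about the same gain for any fixed number of antennas.

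3. As in [2], the zero-error decoder observes the whole output sequence. This is unavoidable, since the laws of finitely many outputs under different messages are mutually absolutely continuous. For $\epsilon>0$, finite blocklength suffices: use Theorem 1(a) with $\epsilon-1/n$ and output the incumbent at a sufficiently late fixed time.

4. As in [2], [5], the number of channel uses is unconstrained, and our codes use exponentially many in $k$. The converse bounds remain valid under any additional constraint on bandwidth or delay.

## IV. Conclusions

We have characterized the effect of feedback on the energy needed to send a finite message through unknown Rayleigh fading.

1. Feedback once per block reduces the excess over Shannon's limit from polynomial to polylogarithmic, even at zero error. The excess is asymptotic to $\frac{1-\epsilon}{3}\ln^3k$, whereas on the AWGN channel it is bounded.

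2. Stop feedback leaves an excess of order $k^{2/5}\ln^{3/5}k$. Adapting the pulse energies therefore brings a polynomial gain, whereas on the AWGN channel full feedback gains at most $O(\ln k)$ over stop feedback. The constant in (4) remains open.

3. Feedback within a fading block changes the leading term. Two symbols per block suffice to make the minimum energy per bit asymptotic to $(1-\epsilon)/\log_2k$.
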